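# A short proof of the existence and linearization theorems for Riemannian groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo and Fernandes proved that every proper Lie groupoid admits a 2-metric, and that the exponential map of a 2-metric linearizes a Lie groupoid around any saturated embedded submanifold. We give short, self-contained proofs of both theorems. The metric is defined by one fibre integral. Multiplicativity of the exponential map is reduced to a chain of inequalities between lengths of tangent vectors. The Weinstein–Zung theorem follows, with full neighbourhoods in the proper case and saturated neighbourhoods in the source-proper case.

## 1. Introduction

### 1.1. Definitions

All manifolds, including spaces of arrows, are Hausdorff and second countable. Let $G\rightrightarrows M$ be a Lie groupoid with source $s$ and target $t$. The product $m(g,h)=gh$ is defined when $s(g)=t(h)$. The groupoid is *proper* if $(t,s):G\to M\times M$ is a proper map, and *source-proper* if $s$ is a proper map. For $U\subset M$, put $G_U=s^{-1}(U)\cap t^{-1}(U)$.

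A smooth map $p:E\to B$ between Riemannian manifolds is a *Riemannian submersion* if
$$|p^*\xi|_e=|\xi|_{p(e)}\qquad\text{for all }e\in E,\ \xi\in T^*_{p(e)}B. \tag{1}$$
This is the transpose of the usual condition, that $dp$ maps $(\ker d_ep)^\perp$ isometrically onto $T_{p(e)}B$.

We write a point of the manifold $G^{(n)}$ of composable $n$-tuples as an array of arrows $(g_{ij})_{0\le i,j\le n}$ with $g_{ij}g_{jk}=g_{ik}$. The corresponding tuple is $(g_{01},\dots,g_{n-1,n})$. Thus $G^{(0)}=M$ and $G^{(1)}=G$. Each injection $a:\{0,\dots,r\}\to\{0,\dots,n\}$ gives a map
$$F_a:G^{(n)}\to G^{(r)},\qquad (F_ag)_{ij}=g_{a(i)a(j)}.$$
These maps include the face maps of the nerve and the action of the symmetric group $S_{n+1}$.

A *2-metric* is an $S_3$-invariant Riemannian metric on $G^{(2)}$ such that $m:G^{(2)}\to G$ is a Riemannian submersion for some, necessarily unique, metric on $G$ [2, §3.3].

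An embedded submanifold $S\subset M$, not necessarily closed, is *saturated* if $s^{-1}(S)=t^{-1}(S)$. The *local model* of $G$ around $S$ is the groupoid of normal bundles
$$N=\nu(G_S)\rightrightarrows\nu(S),$$
whose structure maps are induced by the differentials of those of $G$. We identify $G_S$ and $S$ with the zero sections. Given metrics, we identify normal bundles with orthogonal complements.

### 1.2. The theorems

**Theorem A.** *If $G$ is proper, there are Riemannian metrics on all the $G^{(n)}$ for which every $F_a$ is a Riemannian submersion. In particular, $G$ admits a 2-metric.*

**Theorem B.** *Let $G$ be a Lie groupoid with a 2-metric, not necessarily proper, and let $S$ be a saturated embedded submanifold. The exponential maps of the induced metrics on $G$ and $M$ define an isomorphism from an open subgroupoid of $N$ containing $G_S$ onto an open subgroupoid of $G$. This isomorphism is the identity on $G_S$.*

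**Corollary C.** *If $G$ is proper and $S$ is a saturated embedded submanifold, there are open sets $S\subset V\subset\nu(S)$ and $S\subset U\subset M$ and an isomorphism $N_V\cong G_U$ that is the identity on $G_S$. If $G$ is source-proper, both $V$ and $U$ can be chosen saturated.*

These are Theorems 1 and 2 of del Hoyo and Fernandes [2], including the extension of the first to all $n$, together with their corollaries for proper and source-proper groupoids.

### 1.3. Previous proofs

Linearization of proper groupoids around orbits is due to Weinstein [10] and Zung [11]. Crainic and Struchiner [1] gave a simpler proof by a Moser argument.

The shortest published proof of linearization in the proper case that I know is Meinrenken's [7]. It treats closed $S$ and rests on three quoted results: the existence of normalized Haar densities, the Crainic–Struchiner averaging lemma, and the normal form theorem for Euler-like vector fields. It gives neither Theorem A nor Theorem B.

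The known proof of Theorem A is the "gauge trick" of [2], which is also used in [3]. It presents $G^{(n)}$ as the quotient of a manifold $P_n$ by a groupoid action and lifts the action to a quasi-action on $T^*P_n$. It then averages a metric against a normalized Haar density, proves invariance under the normal representation, and descends to the quotient. Posthuma, Tang and Wang [9] also work with these lifted quasi-actions.

The proof of Theorem B in [2] compares geodesics in $G^{(2)}$, $G$ and $M$. Its embedding step was sharpened by del Hoyo and de Melo [4].

Holtrop's thesis [5] introduces a simplified notion of groupoid metric and uses it to reprove linearization of proper groupoids. I have seen only its abstract. His notion may overlap with the pointwise property in Step 2 of §3, and I claim no priority for that property.

### 1.4. What is new

The statements are known; the contribution is the proof.

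1. **Existence needs no invariant metric.** We push a non-invariant dual metric from $P_n$ to $G^{(n)}$ by integrating along the fibres. Compatibility with all faces and permutations is then one change of variables. This removes the quasi-actions, tangent lifts, normal representations and quotient metrics used in [2, §§2.2, 2.3, 4.3 and Appendix A].
2. **The integral needs no normalization.** Condition (1), squared, is linear in the pair of dual metrics. Hence a positive weight that decays fast enough will do, and the existence theorem for cut-off functions and normalized Haar densities is not needed.
3. **Linearization needs no geodesics in $G^{(2)}$.** The 2-metric enters only through pointwise linear algebra. A single identity, (5), replaces the argument with the arrow groupoid in [2, §3.3]. An explicit left inverse, (8), replaces the separate proofs in [2, §5.2] that the exponential map is injective and étale.

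From [2] I keep the manifolds $P_n$ with their fibre product metrics, the principle of averaging dual metrics, and the idea that products of normal geodesics should be geodesics. Formula (2) below is what the average in [2] reduces to on covectors pulled back from $G^{(n)}$. The observation is that this formula can serve as the definition, and that the rest of the construction can then be dropped.

No theorem about Lie groupoids is used. Beyond basic calculus on manifolds and the elementary properties of geodesics, we use only the tubular neighbourhood theorem [6, Theorem 5.25]: *the normal exponential map of an embedded submanifold is an open embedding on some neighbourhood of the zero section.*

## 2. Proof of Theorem A

Let
$$P_n=\{h=(h_0,\dots,h_n)\in G^{n+1}: s(h_0)=\dots=s(h_n)\},$$
and write $s(h)$ for the common source. Define $\pi:P_n\to G^{(n)}$ by $\pi(h)_{ij}=h_ih_j^{-1}$. The metric on $G^{(n)}$ will be given on covectors by
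$$\boxed{\ |\xi|^2=\int_{\pi^{-1}(g)}|\pi^*\xi|_h^2\;c(s(h))\,dh,\qquad \xi\in T_g^*G^{(n)}.\ } \tag{2}$$
We must specify the metric on $P_n$, the measure $dh$ and the weight $c:M\to(0,\infty)$.

Fix arbitrary Riemannian metrics on $G$ and $M$. For an injection $a$ as in §1.1, define $\tilde F_a:P_n\to P_r$ by $\tilde F_a(h)=(h_{a(0)},\dots,h_{a(r)})$. Then $\pi\tilde F_a=F_a\pi$ and $s\tilde F_a=s$.

**The metric on $P_n$.** For $v\in TG$, let $v^\top$ be its orthogonal projection to $\ker ds$. The map
$$T_hP_n\to T_{s(h)}M\oplus\bigoplus_{i=0}^n\ker d_{h_i}s,\qquad (v_0,\dots,v_n)\mapsto (ds(v_0),v_0^\top,\dots,v_n^\top)$$
is a linear isomorphism. Give $T_hP_n$ the metric of this orthogonal direct sum. The differential of $\tilde F_a$ only permutes and omits summands, so $\tilde F_a$ is a Riemannian submersion.

**The measure.** Restrict the metric of $G$ to $\ker dt$ along the units, and extend it by left translation. This gives a smooth family of metrics on the $t$-fibres for which left translations are isometries. Equip the $t$-fibres with the resulting volume measures (counting measures in dimension zero).

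For each $i$, the map $h\mapsto(\pi(h),h_i)$ is a diffeomorphism
$$P_n\cong\{(g,k)\in G^{(n)}\times G: t(k)=t(g_{ii})\}, \tag{3}$$
with inverse $(g,k)\mapsto(g_{0i}k,\dots,g_{ni}k)$. So $\pi$ is a surjective submersion, and each coordinate $h_i$ identifies $\pi^{-1}(g)$ with a $t$-fibre. Let $dh$ be the transported measure. It does not depend on $i$, because $h_j=g_{ji}h_i$ and left translations preserve volume.

It follows that $\tilde F_a:\pi^{-1}(g)\to\pi^{-1}(F_ag)$ is a measure-preserving diffeomorphism. Indeed, it is the identity when we use coordinate number $a(0)$ on the first fibre and coordinate number $0$ on the second.

**Compatibility.** First let $c\ge0$ be smooth and compactly supported, and write $Q_c(\xi)$ for the integral in (2). Since $G$ is proper, $t$ is proper on $s^{-1}(\operatorname{supp}c)$. By (3), $\pi$ is therefore proper on the support of $c\circ s$. Differentiation under the integral sign shows that $Q_c$ is a smooth field of nonnegative quadratic forms on $T^*G^{(n)}$.

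For $g\in G^{(n)}$ and a covector $\xi$ at $F_ag$, the two properties of $\tilde F_a$ give
$$Q_c(F_a^*\xi)=\int_{\pi^{-1}(g)}|\tilde F_a^*\pi^*\xi|_h^2\,c(s(h))\,dh
=\int_{\pi^{-1}(F_ag)}|\pi^*\xi|_{h'}^2\,c(s(h'))\,dh'=Q_c(\xi). \tag{4}$$

**The weight.** If $M$ is compact, one can take $c=1$. In general, let $c_1,c_2,\dots$ be a partition of unity on $M$ with compact supports. Choose compact coordinate balls $B_1,B_2,\dots$ whose interiors cover $\bigsqcup_nG^{(n)}$. Choose $\varepsilon_k>0$ so that the coefficients of $\varepsilon_kQ_{c_k}$ have $C^k$-norm at most $2^{-k}$ on $B_1,\dots,B_k$. Then $Q=\sum_k\varepsilon_kQ_{c_k}$ is smooth on every $G^{(n)}$ and satisfies (4).

The form $Q$ is the integral (2) for the everywhere positive weight $c=\sum_k\varepsilon_kc_k$. It is positive definite because $\pi$ is a surjective submersion. Hence it is dual to a Riemannian metric, and (4) says that every $F_a$ is a Riemannian submersion. When $a$ is a permutation, $F_a$ is a diffeomorphism and so an isometry. Since $m$ is one of the maps $F_a$, the metric on $G^{(2)}$ is a 2-metric. ∎

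## 3. Proof of Theorem B

For a Riemannian submersion $p$, call a vector *$p$-horizontal* if it is orthogonal to $\ker dp$. We always have $|dp(v)|\le|v|$, with equality exactly when $v$ is $p$-horizontal. We recall a classical fact (see [8]) with its usual proof.

**Lemma 1.** *A horizontal curve that projects to a geodesic is a geodesic. A geodesic that is horizontal at one time is horizontal at all times and projects to a geodesic.*

*Proof.* The map $p$ does not increase speed, and it preserves the speed of horizontal curves. So a horizontal lift of a geodesic has constant speed and locally minimizes length. This proves the first claim.

Suppose a geodesic $\gamma$ is horizontal at time $\tau$. By the first claim and uniqueness of geodesics, it agrees near $\tau$ with the local horizontal lift of the geodesic with velocity $dp(\dot\gamma(\tau))$. The set of horizontal times is therefore open as well as closed, and the second claim follows. ∎

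Now fix a 2-metric on $G$.

**Step 1. The induced metrics.** The six maps $e_{ij}:G^{(2)}\to G$, $g\mapsto g_{ij}$ with $i\ne j$, are obtained from $m=e_{02}$ by composing with elements of $S_3$. So they are all Riemannian submersions for the same metric on $G$. They include the two projections $p_1=e_{01}$ and $p_2=e_{12}$.

The inversion $\iota$ is an isometry, because $e_{01}$ is onto and
$$|\iota^*\xi|=|e_{01}^*\iota^*\xi|=|e_{10}^*\xi|=|\xi|.$$

Let $\xi\in T_x^*M$ and $s(g)=x=t(h)$. Since $sp_1=tp_2$,
$$|s^*\xi|_g=|p_1^*s^*\xi|_{(g,h)}=|p_2^*t^*\xi|_{(g,h)}=|t^*\xi|_h. \tag{5}$$
The left side does not involve $h$ and the right side does not involve $g$, so the common value depends only on $\xi$. Thus $|\xi|:=|s^*\xi|_{1_x}$ defines a metric on $M$ for which both $s$ and $t$ are Riemannian submersions.

**Step 2. Doubly horizontal vectors can be multiplied.** For tangent vectors, write $u^{-1}=d\iota(u)$, and write $uv=dm(u,v)$ when $ds(u)=dt(v)$. Let
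$$H=\{u\in TG: |ds(u)|=|u|=|dt(u)|\}$$
be the set of vectors that are both $s$-horizontal and $t$-horizontal. We claim that *$H$ is closed under inverses and products.*

For inverses, this holds because $\iota$ is an isometry that exchanges $s$ and $t$. For products, let $u,v\in H$ be based at $g,h$, with $ds(u)=dt(v)$. Note that $|u|=|v|$. Let $w=(u,v')$ be the $p_1$-horizontal lift of $u$ at $(g,h)$. Then
$$|u|=|ds(u)|=|dt(v')|\le|v'|\le|w|=|u|.$$
Equality holds throughout, so $v'$ is $t$-horizontal. Since $v$ is also $t$-horizontal and $dt(v')=dt(v)$, we get $v'=v$. Hence
$$|u|=|dt(uv)|\le|uv|=|dm(w)|\le|w|=|u|.$$
Also $|ds(uv)|=|ds(v)|=|u|$. So $uv\in H$.

We make no further use of the metric on $G^{(2)}$.

**Step 3. The exponential map is a morphism.** Call a geodesic defined on $[0,1]$ *normal* if its initial velocity lies in $\nu(S)$, for a geodesic of $M$, or in $N=\nu(G_S)$, for a geodesic of $G$. Write $\gamma_u$ for the geodesic with initial velocity $u$.

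Since $TG_S=(ds)^{-1}(TS)$, a vector $u$ lies in $N$ exactly when it is $s$-horizontal and $ds(u)\in\nu(S)$. By Lemma 1, for any curve $\alpha:[0,1]\to G$,
$$\alpha\text{ is a normal geodesic}\iff \alpha\text{ is $s$-horizontal and }s\circ\alpha\text{ is a normal geodesic}. \tag{6}$$
Because $S$ is saturated, the same holds with $t$ in place of $s$. In particular, normal geodesics of $G$ have all their velocities in $H$.

Let $D\subset N$ be the set of $u$ for which $\gamma_u$ is defined on $[0,1]$. It is open and contains $G_S$. Take $u,v\in D$ with $ds(u)=dt(v)$. The geodesics $s\circ\gamma_u$ and $t\circ\gamma_v$ have the same initial velocity, so they coincide. The pointwise product $\gamma_u\gamma_v$ is therefore defined on all of $[0,1]$.

By Step 2, this product and the pointwise inverse $\gamma_u^{-1}$ are $s$-horizontal. Their sources are the normal geodesics $s\circ\gamma_v$ and $t\circ\gamma_u$. By (6), both curves are normal geodesics. Their initial velocities are $uv$ and $u^{-1}$, which are thus the product and inverse in $N$. We conclude that
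$$uv,\ u^{-1}\in D,\qquad \exp(uv)=\exp(u)\exp(v). \tag{7}$$
So $D$ is an open subgroupoid of $N$ and $\exp:D\to G$ is a morphism. On objects it is the exponential map of $M$, since $s(\exp u)=\exp(ds(u))$.

**Step 4. A left inverse.** The objects of $D$ form an open neighbourhood of $S$ in $\nu(S)$. Inside it, choose an open neighbourhood $V$ of $S$ on which $\exp$ is an open embedding, and put $U=\exp(V)$. Define a smooth vector field $R$ on $U$ by $R(\exp v)=\dot\gamma_v(1)$ for $v\in V$. Let $\tilde R$ be its $s$-horizontal lift to $s^{-1}(U)$.

Let $u$ belong to the open subgroupoid $D_V=D\cap N_V$. By (6), $\gamma_u$ is an $s$-horizontal lift of $\gamma_{ds(u)}$, so $\dot\gamma_u(1)=\tilde R(\exp u)$. If $\Phi$ denotes the geodesic flow on $TG$, this says
$$u=\Phi_{-1}\big(\tilde R(\exp u)\big). \tag{8}$$
The map $\Phi_{-1}\circ\tilde R$ is smooth on its open domain. Hence $\exp:D_V\to G$ is an injective immersion. Since $\dim N=\dim G$, it is an open embedding.

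Finally, $\exp$ is injective on $V$, so two arrows of $D_V$ are composable exactly when their images are. Thus $\exp(D_V)$ is an open subgroupoid of $G$, and $\exp$ is an isomorphism onto it. It is the identity on the zero section $G_S$. ∎

## 4. Proof of Corollary C

It remains only to shrink neighbourhoods. The next statement appears in [2, §5.1], where it is proved by a covering argument.

**Lemma 2.** *Let $K\rightrightarrows X$ be a proper Lie groupoid, $S\subset X$ a saturated subset, and $W\supset K_S$ an open subgroupoid. Then $K_U\subset W$ for some open set $U\supset S$.*

*Proof.* Choose a proper continuous function $\rho:X\to[0,\infty)$, and consider the closed set
$$C=\{k\in K\setminus W:\rho(s(k))\le\rho(t(k))\}.$$
On $C$, confining the target to a compact set also confines the source to a compact set. So $t|_C$ is proper and $t(C)$ is closed. Moreover $t(C)$ misses $S$, since $t^{-1}(S)=K_S\subset W$. Put $U=X\setminus t(C)$. If $k\notin W$, then $k$ or $k^{-1}$ lies in $C$, so $k\notin K_U$. ∎

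The source and target of $N$ are fibrewise linear isomorphisms. Hence the zero section $S$ is saturated for $N$, with $N_S=G_S$. Also, the base point and the source identify $N$ with $G_S\times_S\nu(S)$. This description shows that $N$ is proper if $G$ is, and source-proper if $G$ is.

**The proper case.** Theorems A and B give an isomorphism $\exp$ from an open subgroupoid of $N$ onto one of $G$. By Lemma 2 applied to $N$, we may restrict it to some $N_{V_1}$ with $V_1\supset S$ open. By Lemma 2 applied to $G$, the image $\exp(N_{V_1})$ contains some $G_U$ with $U\supset S$ open. Put $V=V_1\cap\exp^{-1}(U)$. Then $\exp:N_V\to G_U$ is an isomorphism.

**The source-proper case.** A source-proper groupoid is proper, so we start from the isomorphism $N_V\cong G_U$ just obtained. In a source-proper groupoid over $X$, every open neighbourhood $O$ of a saturated set contains a saturated open neighbourhood, namely $X\setminus s(t^{-1}(X\setminus O))$.

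So choose a saturated open set $V'$ with $S\subset V'\subset V$, and then a saturated open set $U'$ with $S\subset U'\subset\exp(V')$. Put $V''=V'\cap\exp^{-1}(U')$. Then $\exp:N_{V''}\to G_{U'}$ is an isomorphism.

To see that $V''$ is saturated, take an arrow of $N$ with source in $V''$. It lies in $N_{V'}$, because $V'$ is saturated. Its image has source in $U'$, hence target in $U'$. So its own target lies in $V''$. ∎

## 5. Two remarks on the hypotheses

**What linearization uses.** Steps 3 and 4 need only metrics on $G$ and $M$ for which $s$ and $t$ are Riemannian submersions and $H$ is closed under products and inverses. It is noted in [2, §5.3] that linearization follows once products of normal geodesics are geodesics. Step 3 derives that property from this pointwise condition, for all $S$ at once.

**Hausdorffness.** This assumption is explicit in Theorem 1 of [2] and is a standing convention in [3]. In Theorem 2 of [2] it is implicit in the use of the exponential map, and it cannot be dropped.

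For example, regard the line with two origins as a bundle of groups over $\mathbb R$, with fibre $\mathbb Z/2$ at $0$ and trivial fibres elsewhere. The Euclidean metric pulls back to a 2-metric. The local model at $0$ is the Hausdorff groupoid $\mathbb R\times\mathbb Z/2$, but no open set containing both origins is Hausdorff.
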